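\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def \n{\noindent}
\def \mc{\mathcal}
\def \bb{\mathbb}
\def \<{\langle}
\def \>{\rangle}
\def\qed{\hfill $\square$ \vspace{0.1in}}

\begin{document}
\title{Hard Lefschetz theorems for the Chen-Ruan cohomology ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A K\"ahler class seldom satisfies the hard Lefschetz theorem on Chen-Ruan cohomology, because it cannot move a class from one twisted sector to another. We show that adding twist factors repairs this. For a compact K\"ahler $SL$-orbifold of dimension three, with arbitrary isotropy groups, a general class of degree two is a Lefschetz class. We need one separation condition on the sectors, which is automatic for abelian quotients. In every dimension we prove a weaker form of the theorem in degrees up to three, and the full theorem for abelian orbifolds with complete intersection singularities. Examples show that the bounds on dimension and degree are sharp.
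\end{abstract}
\maketitle

\section{Introduction}\label{intro}
In this paper we prove hard Lefschetz theorems for the Chen-Ruan cohomology ring. The Lefschetz class is a K\"ahler class plus a combination of \emph{twist factors} of degree two, in the terminology of Chen and Hu \cite{CH}. Multiplication by such a class passes between different twisted sectors, so these are theorems about the stringy part of the product. In complex dimension three they give the full hard Lefschetz property, for abelian and non-abelian isotropy groups alike.

The ring $H^*_{CR}(\mc X)$ was introduced in \cite{CR}. When the isotropy groups lie in $SL_n$, it is expected to behave like the cohomology ring of a crepant resolution \cite{R}. This led Fernandez \cite{F} to ask whether it satisfies the hard Lefschetz theorem. He proved that a K\"ahler class is a Lefschetz class exactly when every isotropy element has the same age as its inverse. This became the \emph{hard Lefschetz condition} in the crepant resolution conjecture of Bryan and Graber \cite{BG}. It is very restrictive. In dimension three it excludes every element with an isolated fixed point. Thus it fails for the mirror quintic, and it holds for only two of the fourteen Gorenstein weighted projective spaces of dimension three \cite{D}.

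The K\"ahler classes of a resolution, however, involve the exceptional divisors, and these correspond to twisted sectors. So one should look for a Lefschetz class in all of $H^2_{CR}(\mc X)$. Ruan's conjecture does not by itself supply one. It makes $H^*_{CR}(\mc X)$ a special member of a family of rings, and the Lefschetz property can be lost under specialization. Nor can we argue by positivity, since the Hodge index theorem may fail for every class (\S\ref{ex:quintic}).

For diagonal groups, related local questions have been studied in Ehrhart theory and in Hodge theory. Braun and Davis \cite{BD} found lattice simplices with the integer decomposition property whose parallelepiped algebra has no weak Lefschetz element. The Lefschetz properties considered in \cite{APPS} concern generic Artinian reductions, whereas the Chen-Ruan ring is the reduction by the vertices. For the group $(\bb Z_d)^{n-1}$ one obtains part of the Jacobian ring of a Fermat polynomial. There Stanley's theorem \cite{S} applies, and Favale and Pirola \cite{FP} proved the corresponding statement for all smooth plane curves.

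We review the definitions in \S\ref{cr}. In \S\ref{lead} we rescale the sectors and find the leading term of the product, which reduces the problem to the isotropy groups. In \S\ref{hl} we solve the local problem. The main point is that the center of a group algebra is semisimple, and that each of its nonzero idempotents involves the identity element. No classification of finite subgroups of $SL_3$ is used. The main theorem is the following. The assumption in it says, in dimension three, that no one-dimensional sector passes twice through a point which carries a zero-dimensional sector. It holds for all quotients by abelian groups and for all orbifolds with isolated singularities.

\vspace{0.1in}
\n{\bf Theorem \ref{thm:three}.}
\emph{Let $(\mc X,\omega)$ be a compact K\"ahler $SL$-orbifold of dimension $3$ satisfying Assumption \ref{simple}. There is a rational combination $\lambda$ of twist factors of degree two such that, for $L=\omega+\epsilon\lambda$ and all small $\epsilon>0$, the maps}
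$$L^{3-p}\cup : H^p_{CR}(\mc X)\to H^{6-p}_{CR}(\mc X),\qquad 0\le p\le 3,$$
\emph{are isomorphisms.}
\vspace{0.1in}

In arbitrary dimension $n$ we prove two further results. Under the same assumption, for $p\le 3$ multiplication by a general class of degree $2(n-p)$ is an isomorphism $H^p_{CR}\to H_{CR}^{2n-p}$ (Theorem \ref{thm:low}). If $\mc X$ is abelian and its underlying space is a local complete intersection, then the full theorem holds with an explicit $\lambda$, and the assumption is not needed (Theorem \ref{thm:ci}). The examples in \S\ref{ex} show that the main theorem fails in dimension four and that Theorem \ref{thm:low} fails for $p=4$.

These results stop short of a complete answer in two respects. We do not know whether Assumption \ref{simple} can be removed. We also do not know whether, in dimension four and higher, the existence of a projective crepant resolution forces the existence of a Lefschetz class.

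\section{Chen-Ruan cohomology of K\"ahler orbifolds}\label{cr}
This section fixes notation and collects the facts that we quote. Details can be found in \cite{CR}, \cite{FG} and \cite{ALR}. Throughout, $\mc X$ is a compact connected effective K\"ahler orbifold of complex dimension $n$, with K\"ahler class $\omega$. We assume that it is an \emph{$SL$-orbifold}, which means that each isotropy group $G_x$ acts on the tangent space $T_x$ with determinant $1$. Cohomology has complex coefficients. Charts are taken of the form $[U/G]$, with $U$ a ball in $\bb C^n$ and $G\subset SU(n)$ finite.

\subsection{Twisted sectors}\label{cr:sect}
Let $g$ be a linear map of finite order with eigenvalues $e^{2\pi i\theta_j}$, where $0\le\theta_j<1$. Its \emph{age} is $\iota(g)=\sum_j\theta_j$, and we write $c(g)$ for the codimension of its fixed space. Then
\begin{equation}\label{age}
\iota(g)+\iota(g^{-1})=c(g).
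\end{equation}
If $\det g=1$, the age is an integer, and it is positive unless $g=1$. Elements of age one are called \emph{junior}.

The inertia orbifold $\wedge\mc X$ consists of the pairs $(x,g)$ with $g\in G_x$, up to conjugation. Over a chart it is $[\coprod_{g}U^g/G]$. Its connected components $\mc X_s$ are the \emph{sectors}. The functions $\iota$ and $c$ are constant on each of them, and
$$H^p_{CR}(\mc X)=\bigoplus_s H^{p-2\iota(s)}(\mc X_s).$$
We write $t(s)\in H^{2\iota(s)}_{CR}(\mc X)$ for the class $1\in H^0(\mc X_s)$ and call it the \emph{twist factor} of $s$. For abelian orbifolds it is the formal product $\prod_j l_j^{\theta_j}$ of fractional powers of Thom classes introduced in \cite{CH}.

\subsection{The product}\label{cr:prod}
Integrals over orbifolds carry the factor $1/|G|$ in each chart. The Poincar\'e pairing $\<\ ,\ \>$ pairs each sector with its image under $g\mapsto g^{-1}$, and it is non-degenerate. The triple sectors $\mc Z$ are the components of the orbifold given in charts by
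$$\Big[\coprod_{g_1g_2g_3=1}U^{g_1}\cap U^{g_2}\cap U^{g_3}\Big/G\Big].$$
Let $e_1,e_2,e_3$ be their evaluation maps to $\wedge\mc X$. The Chen-Ruan product is associative and graded, and is defined by
\begin{equation}\label{prod}
\<\gamma\cup\alpha,\beta\>=\sum_{\mc Z}\int_{\mc Z}e_1^*\gamma\; e_2^*\alpha\; e_3^*\beta\; e(E_{\mc Z}).
\end{equation}
All we need to know about the obstruction bundle $E_{\mc Z}$ is its complex rank (\cite[\S4]{CR}, \cite[\S1]{FG}):
\begin{equation}\label{rank}
\operatorname{rk}E_{\mc Z}=\iota(g_1)+\iota(g_2)+\iota(g_3)-c(\mc Z)\ \ge 0.
\end{equation}
Here $c(\mc Z)$ is the codimension of the common fixed space of the $g_i$. This formula is local, so it also applies to linear quotients. An untwisted class such as $\omega$ acts on each $H^*(\mc X_s)$ by the ordinary product with its pull-back.

\subsection{Lefschetz operators}\label{cr:lef}
Let $A$ be a finite-dimensional $\bb Z$-graded vector space and $L$ an operator of degree $d$, where $d$ is $1$ or $2$. We say that $L$ is \emph{Lefschetz with center $m\in\frac d2\bb Z$} if
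$$L^i:A^{m-di/2}\to A^{m+di/2}$$
is bijective for every integer $i\ge0$. The following facts are standard.
\begin{enumerate}
\item[(a)] The property is Zariski open in $L$. It passes to direct sums and direct summands of graded $\bb C[L]$-modules.
\item[(b)] If $L$ and $L'$ have the same degree and are Lefschetz with centers $m$ and $m'$, then $L\otimes1+1\otimes L'$ is Lefschetz with center $m+m'$. Indeed, $L$ is Lefschetz exactly when it belongs to an $\mathfrak{sl}_2$-triple whose semisimple element is $2(\deg-m)/d$.
\item[(c)] The class $\omega$ is Lefschetz on $H^*(\mc X_s)$ with center $n-c(s)$. This is the hard Lefschetz theorem for compact K\"ahler orbifolds \cite{WZ}.
\end{enumerate}
A \emph{Lefschetz class} is an element of $H^2_{CR}(\mc X)$ which acts on $H^*_{CR}(\mc X)$ as a Lefschetz operator with center $n$.

\subsection{An assumption on the sectors}\label{cr:simple}
Call a point $(x,g)$ of a sector \emph{general} if $G_x$ acts trivially on the fixed space $T_x^g$. Such points are dense in the sector.

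\begin{assumption}\label{simple}
Let $(x,g)$ be a general point of a sector of codimension $c\ge3$. If $h,h'\in G_x$ have age $c-2$ and are not conjugate in $G_x$, then $(x,h)$ and $(x,h')$ lie in different sectors.
\end{assumption}

Suppose that $\mc X=[M/T]$, where $T$ is a compact abelian Lie group acting with finite stabilizers. Then the element $h\in T$ is constant along each sector, so the assumption holds. This covers symplectic reductions by tori, toric orbifolds and their quasi-smooth complete intersections. The assumption also holds when the singularities are isolated, because every twisted sector is then a point.

\section{The leading term of the product}\label{lead}
In this section we show that, after a rescaling of the sectors, multiplication by a twist factor converges to an operator which is defined by the isotropy groups alone.

\subsection{The local module}\label{lead:loc}
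Let $H\subset SL_c(\bb C)$ be a finite group and let $H^\circ$ be the set of its elements which fix no nonzero vector. Let $Z(H)$ be the center of the group algebra. We put
$$B(H)=Z(H)\cap\bb C[H^\circ]=\bigoplus_jB^j(H),$$
where $B^j(H)$ is spanned by the sums over the conjugacy classes of age $j$ in $H^\circ$. By \eqref{age}, inversion identifies $B^j(H)$ with $B^{c-j}(H)$. If $c>0$, then $B^j(H)=0$ unless $1\le j\le c-1$.

For $h\in H$ and $g\in H^\circ$ define
$$h\diamond g=\begin{cases}hg&\text{if }hg\in H^\circ\text{ and }\iota(hg)=\iota(h)+\iota(g),\\ 0&\text{otherwise.}\end{cases}$$
If $a$ is a class function on $H$, we set
\begin{equation}\label{Lambda}
\Lambda_k(a)f=\sum_{\iota(h)=k}a(h)\,h\diamond f.
\end{equation}
This operator commutes with conjugation, so it maps $B^j(H)$ to $B^{j+k}(H)$. Note that $\Lambda_0(a)$ is the scalar $a(1)$.

\subsection{Strata}\label{lead:strata}
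For $g\in G_x$, let $H_g\subset G_x$ be the subgroup acting trivially on $T_x^g$. We regard it as a subgroup of $SL(T_x/T_x^g)$. Its elements with no nonzero fixed vector in $T_x/T_x^g$ are the elements of $G_x$ with the same fixed space as $g$. In a chart, $H_g$ is the pointwise stabilizer of $U^g$, so it does not depend on $x\in U^g$.

Let $\mc S$ be the orbifold of pairs $(x,H)$ with $H=H_g$ for some $g\in G_x$. Over a chart we have
$$\mc S=\Big[\coprod_HU^H\Big/G\Big],\qquad \wedge\mc X=\Big[\coprod_HU^H\times H^\circ\Big/G\Big].$$
Thus a differential form on $\wedge\mc X$ is the same as a form $\alpha=\sum_{g\in H^\circ}\alpha_g\,g$ on $\mc S$ with values in $\bb C[H^\circ]$. Since $H$ acts trivially on $U^H$, invariance forces the values to lie in $B(H)$. Let $\mc B=\bigoplus_j\mc B^j$ be the flat bundle on $\mc S$ with fibers $B(H)$. If $\mc S_i$ are the components of $\mc S$, we obtain
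\begin{equation}\label{decomp}
H^p_{CR}(\mc X)=\bigoplus_{i,j}H^{p-2j}(\mc S_i,\mc B^j),\qquad
\<\alpha,\beta\>=\int_{\mc S}\sum_{g\in H^\circ}\alpha_g\wedge\beta_{g^{-1}}.
\end{equation}
We call the $\mc S_i$ \emph{strata}. The only stratum of codimension zero is $\mc X$ itself, and there is none of codimension one.

Let $a$ be a complex function on the set of sectors, and put
$$\lambda_k(a)=\sum_{\iota(s)=k}a(s)\,t(s)\in H^{2k}_{CR}(\mc X).$$
At a point $(x,H)$ of $\mc S$, the function $a$ gives a class function on $H$, whose value at $h$ is the value of $a$ on the sector of $(x,h)$. This class function is constant along $U^H$. Hence \eqref{Lambda} defines a flat endomorphism of $\mc B$. We write $\Lambda_k(a)$ both for this endomorphism and for the operator that it induces on \eqref{decomp}.

\subsection{Rescaling}\label{lead:scale}
For $\epsilon>0$, let $D_\epsilon$ be the operator on $H^*_{CR}(\mc X)$ which multiplies $H^*(\mc X_s)$ by $\epsilon^{\iota(s)-c(s)/2}$. It preserves degrees and commutes with $\omega$. By \eqref{age} it also preserves the pairing.

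\begin{prop}\label{prop:limit}
We have $\displaystyle\lim_{\epsilon\to0}\ D_\epsilon^{-1}\circ\big(\epsilon^k\lambda_k(a)\,\cup\big)\circ D_\epsilon=\Lambda_k(a)$.
\end{prop}
\n{\bf Proof.}
Since $D_\epsilon$ preserves the pairing, we must find the limit of $\<\epsilon^k\lambda_k(a)\cup D_\epsilon\alpha,D_\epsilon\beta\>$. Only triple sectors with $\iota(g_1)=k$ contribute to \eqref{prod}. By \eqref{rank}, the contribution of such a $\mc Z$ is multiplied by $\epsilon$ to the power
$$\iota(g_1)+\iota(g_2)+\iota(g_3)-\frac{c(g_2)+c(g_3)}2
=\operatorname{rk}E_{\mc Z}+\frac{c(\mc Z)-c(g_2)}2+\frac{c(\mc Z)-c(g_3)}2.$$
The three terms on the right are non-negative. So the limit exists, and $\mc Z$ survives in it only if all three vanish.

The last two terms vanish exactly when $g_2$ and $g_3$ have the same fixed space. This means that $g_2,g_3\in H^\circ$ and $g_1\in H$ for $H=H_{g_2}$. Given this, \eqref{age} shows that $E_{\mc Z}=0$ exactly when $\iota(g_1g_2)=\iota(g_1)+\iota(g_2)$. Thus the surviving triples are those with $g_1\diamond g_2=g_3^{-1}$, and their Euler class is $1$. The limit is therefore
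$$\int_{\mc S}\ \sum_{\iota(g_1)=k,\ g_1\diamond g_2=g_3^{-1}}a(g_1)\,\alpha_{g_2}\wedge\beta_{g_3}.$$
By \eqref{decomp} this equals $\<\Lambda_k(a)\alpha,\beta\>$. \qed

\subsection{From local to global}\label{lead:global}
\begin{prop}\label{prop:global}
Suppose that every stratum has a point $(x,H)$ at which $\Lambda_1(a)$ is Lefschetz on $B(H)$ with center $c/2$, where $c$ is the codimension of the stratum. Then $\omega+\epsilon\lambda_1(a)$ is a Lefschetz class for all small $\epsilon>0$.
\end{prop}
\n{\bf Proof.}
Write $\Lambda=\Lambda_1(a)$. By Proposition \ref{prop:limit} and \S\ref{cr:lef}(a), it suffices to show that $\omega+\Lambda$ is Lefschetz with center $n$ on each $H^*(\mc S_i,\mc B)$, for the Chen-Ruan grading.

Since $\Lambda$ is flat, it is Lefschetz at every point of $\mc S_i$. For $j\le c/2$ let $\mc P^j$ be the kernel of $\Lambda^{c-2j+1}$ on $\mc B^j$. The primitive decomposition is a decomposition of flat bundles, and it gives
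$$H^*(\mc S_i,\mc B)=\bigoplus_{j\le c/2}H^*(\mc S_i,\mc P^j)\otimes\bb C[\Lambda]/(\Lambda^{c-2j+1}).$$
As an $\omega$-module graded by the degree of forms, $H^*(\mc S_i,\mc P^j)$ is a direct summand of $H^*(\mc S_i,\mc B)$. The latter is the cohomology of a union of sectors of dimension $n-c$. So $\omega$ is Lefschetz on the first factor with center $n-c$, by \S\ref{cr:lef}(c). The second factor contributes the degrees $2j,2j+2,\ldots,2c-2j$, and $\Lambda$ is Lefschetz on it with center $c$. Now apply \S\ref{cr:lef}(b). \qed

\section{Hard Lefschetz theorems}\label{hl}
It remains to find the class functions $a$. We do this first for junior classes in an arbitrary group, and then for all ages in the complete intersection case.

\subsection{Subspaces without idempotents}\label{hl:idem}
The following lemma is the heart of the matter. Its proof removes one circuit at a time, as in an ear decomposition of a matroid.

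\begin{lemma}\label{lem:idem}
Let $R=\bb C^\Gamma$ be the algebra of functions on a finite set, and let $I\subset R$ be a linear subspace which contains no nonzero idempotent. Then there is a linear form $\phi$ on $R$ which vanishes on $I$ and for which the bilinear form $(f,f')\mapsto\phi(ff')$ is non-degenerate on $I$.
\end{lemma}
\n{\bf Proof.}
We use induction on $\dim I$, the case $I=0$ being trivial. Let $\Gamma_0$ be the set of points at which some element of $I$ is nonzero. The indicator function of $\Gamma_0$ is not in $I$, so the constant function $1$ is not in the restriction $I|_{\Gamma_0}$. Choose a minimal subset $C\subset\Gamma_0$ with $1\notin I|_C$. It is not empty. There are numbers $b_r$, $r\in C$, such that
\begin{equation}\label{circuit}
\sum_{r\in C}b_rf(r)=0\ \text{ for all }f\in I,\qquad \sum_{r\in C}b_r=1.
\end{equation}
By minimality, no solution of \eqref{circuit} has a zero entry.

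We claim that $I|_C$ is the whole hyperplane $\sum b_rf(r)=0$. Otherwise its annihilator has dimension at least two, so it contains a vector $b'\ne0$ with $\sum b'_r=0$. For a suitable $u\in\bb C$, the vector $b+ub'$ is then a solution of \eqref{circuit} with a zero entry. This proves the claim.

Put $\phi_1(f)=\sum_{r\in C}b_rf(r)$. The form $\phi_1(ff')$ is non-degenerate on $\bb C^C$, because all $b_r\ne0$. The hyperplane $I|_C$ is the orthogonal complement of the vector $1$, and $\phi_1(1\cdot1)=1$. So the form is non-degenerate on $I|_C$. Its radical on $I$ is therefore
$$I_1=\{f\in I\ :\ f|_C=0\}.$$
Since $C$ is a non-empty subset of $\Gamma_0$, we have $I_1\ne I$.

By induction there is a linear form $\phi_2$ which vanishes on $I_1$ and gives a non-degenerate form on $I_1$. Its restriction to $I$ factors through $I|_C$. After subtracting a combination of evaluations at points of $C$, we may assume that $\phi_2$ vanishes on $I$. This does not change $\phi_2(ff')$ for $f,f'\in I_1$.

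Now $\phi=\phi_1+u\phi_2$ vanishes on $I$. In a basis of $I$ extending a basis of $I_1$, the determinant of $\phi(ff')$ is
$$u^{\dim I_1}\big(d_1d_2+O(u)\big),$$
where $d_1\neq0$ is the determinant of the first form on $I/I_1$ and $d_2\ne0$ is that of the second form on $I_1$. So $\phi$ has the required property for small $u\neq0$. \qed

\subsection{Junior classes}\label{hl:junior}
\begin{prop}\label{prop:junior}
Let $H\subset SL_c(\bb C)$ be any finite group, with $c\ge2$. There is a class function $a$ on $H$ such that $\Lambda_{c-2}(a):B^1(H)\to B^{c-1}(H)$ is an isomorphism.
\end{prop}
\n{\bf Proof.}
The algebra $Z(H)$ is the algebra of functions on the set of irreducible representations of $H$. Let $\tau$ be the linear form which takes the coefficient of the identity element. On the primitive idempotent of a representation $\rho$ it has the value $(\dim\rho)^2/|H|$. Hence $\tau$ is positive on every nonzero idempotent of $Z(H)$. On the other hand $\tau$ vanishes on $I=B^1(H)$. So Lemma \ref{lem:idem} applies to $I$. Write the resulting linear form as
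$$\phi(f)=\sum_{h\in H}a(h)\,\tau(hf),$$
with $a$ a class function.

Let $g,g'\in H^\circ$ be junior and suppose that $hgg'=1$. The common fixed space of these elements is zero, so \eqref{rank} gives $\iota(h)\ge c-2$. If $\iota(h)\ge c-1$, then $h\ne1$, and \eqref{age} forces $\iota(h^{-1})=1$ and $c(h)=c$. In that case the conjugacy class sum of $h^{-1}$ lies in $I$. As $\phi$ vanishes on $I$, we get $a(h)=0$. So only elements $h$ of age $c-2$ contribute to $\phi(ff')$ for $f,f'\in I$.

For such $h$, the relation $hgg'=1$ implies that $hg=g'^{-1}$ lies in $H^\circ$ and has age $c-1$. Hence $h\diamond g=hg$. It follows that
$$\phi(ff')=\tau\big((\Lambda_{c-2}(a)f)\,f'\big)\qquad\text{for }f,f'\in I.$$
The left side is non-degenerate, so $\Lambda_{c-2}(a)$ is injective on $B^1(H)$. Since $B^1(H)$ and $B^{c-1}(H)$ have the same dimension, it is an isomorphism. \qed

\begin{corollary}\label{cor:choice}
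Suppose that $\mc X$ satisfies Assumption \ref{simple}. There is a $\bb Q$-valued function $a$ on the set of sectors, nonzero on the untwisted sector, such that $\Lambda_{c-2}(a):\mc B^1\to\mc B^{c-1}$ is an isomorphism over every stratum of codimension $c\ge2$.
\end{corollary}
\n{\bf Proof.}
For $c=2$ the map is multiplication by the value of $a$ on the untwisted sector. On a stratum of codimension $c\ge3$ choose a point $(x,H)$ with $G_x=H$. By Assumption \ref{simple}, the class function on $H$ induced by $a$ can be prescribed freely on the elements of age $c-2$. So Proposition \ref{prop:junior} shows that the determinant of the map at this point is a nonzero polynomial in the values of $a$. There are finitely many strata, and we choose a rational point at which none of these polynomials vanishes. By flatness the map is then an isomorphism over the whole of each stratum. \qed

\subsection{The main theorems}\label{hl:main}
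\begin{theorem}\label{thm:three}
Let $(\mc X,\omega)$ be a compact K\"ahler $SL$-orbifold of dimension $3$ satisfying Assumption \ref{simple}. There is a rational combination $\lambda$ of twist factors of degree two such that $\omega+\epsilon\lambda$ is a Lefschetz class for all small $\epsilon>0$. In particular, a general element of $H^2_{CR}(\mc X)$ is a Lefschetz class.
\end{theorem}
\n{\bf Proof.}
Take $a$ from Corollary \ref{cor:choice} and put $\lambda=\lambda_1(a)$. We check the hypothesis of Proposition \ref{prop:global}. If $c=0$ or $c=2$, then $B(H)$ is concentrated in degree $c/2$ and there is nothing to prove. If $c=3$, then $B(H)=B^1(H)\oplus B^2(H)$, and $\Lambda_1(a)$ maps the first summand isomorphically onto the second. \qed

\begin{theorem}\label{thm:low}
Let $\mc X$ be a compact K\"ahler $SL$-orbifold of dimension $n$ satisfying Assumption \ref{simple}, and let $0\le p\le\min(3,n)$. For a general class $\Omega\in H^{2(n-p)}_{CR}(\mc X)$, the map
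$$\Omega\,\cup:H^p_{CR}(\mc X)\to H^{2n-p}_{CR}(\mc X)$$
is an isomorphism.
\end{theorem}
\n{\bf Proof.}
By Poincar\'e duality it suffices to find one $\Omega$ for which the map is injective. Take $a$ from Corollary \ref{cor:choice} and put
$$\Omega_\epsilon=\sum_{k=0}^{n-p}\epsilon^k\,\omega^{n-p-k}\cup\lambda_k(a).$$
By Proposition \ref{prop:limit}, multiplication by $\Omega_\epsilon$, conjugated by $D_\epsilon$, converges to
$$\Omega_0=\sum_{k=0}^{n-p}\omega^{n-p-k}\Lambda_k(a).$$
This operator preserves the contribution of each stratum to \eqref{decomp}. It is enough to show that it is injective in degree $p$ on each of them. On $H^p(\mc X)$ it is a nonzero multiple of $\omega^{n-p}$, hence injective.

Let $\mc S_i$ have codimension $c\ge2$. Since $p\le3$, its contribution to degree $p$ is $H^{p-2}(\mc S_i,\mc B^1)$. We may assume that this space is nonzero. Then $0\le p-2\le n-c$, so $k=c-2$ occurs in the sum. The $k$-th term of $\Omega_0$ takes values in
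$$H^{2n-p-2-2k}(\mc S_i,\mc B^{1+k}).$$
For $k>c-2$ the bundle $\mc B^{1+k}$ is zero. For $k<c-2$ the degree is at least $2(n-c)+4-p$, which exceeds the real dimension of $\mc S_i$. What remains is
$$\omega^{(n-c)-(p-2)}\,\Lambda_{c-2}(a).$$
This is injective by Corollary \ref{cor:choice} and \S\ref{cr:lef}(c). \qed

\begin{corollary}\label{cor:gen}
Under Assumption \ref{simple}, for $n\ge 2$ every element of $H^{2n-2}_{CR}(\mc X)$ is the product of a class of degree $2$ and a class of degree $2n-4$. If $n=3$, the even part of the Chen-Ruan ring is generated by $H^2_{CR}(\mc X)$, and the cubic form on $H^2_{CR}(\mc X)$ has nonzero Hessian determinant. \qed
\end{corollary}

\begin{remark}\rm{
Let a torus act on a K\"ahler manifold, holomorphically and with a moment map. Theorem \ref{thm:three} applies to every compact reduced space which is an effective $SL$-orbifold of dimension three. So the existence of a Lefschetz class survives every wall crossing between such spaces. The condition of Fernandez does not. It holds for the crepant blow-up of $\bb P(1,1,1,3)$ and fails for $\bb P(1,1,1,3)$ itself.
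}\end{remark}

\subsection{Complete intersection singularities}\label{hl:ci}
Let $H\subset SL_c(\bb C)$ be a finite diagonal group. For $k\ge1$ define its \emph{dilation}
$$H^{[k]}=\{g\in SL_c(\bb C)\ :\ g\text{ is diagonal and }g^k\in H\}.$$
We call $H$ a \emph{Watanabe group} if it can be built from the trivial subgroup of $SL_1$ by dilations, products $H_1\times H_2\subset SL_{c_1+c_2}$ and permutations of the coordinates. We use the following theorem of Watanabe \cite{W}: \emph{the quotient $\bb C^c/H$ is a complete intersection if and only if $H$ is a Watanabe group}. This form of the statement is that of \cite{DHZ}, where the operations appear as dilations and joins of junior simplices.

Let $N_H$ be the lattice of those $v\in\bb Q^c$ for which $\operatorname{diag}(e^{2\pi iv_j})\in H$, and write $|v|=\sum v_j$. Then
$$N_{H^{[k]}}=\{v\ :\ kv\in N_H,\ |v|\in\bb Z\}.$$
We attach to a Watanabe group a polynomial $P_H$ in fractional powers of variables $l_1,\ldots,l_c$. It is $l_1$ for the trivial subgroup of $SL_1$, and it is extended by the rules
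$$P_{H_1\times H_2}=P_{H_1}+P_{H_2},\qquad P_{H^{[k]}}(l_1,\ldots,l_c)=P_H(l_1^{1/k},\ldots,l_c^{1/k})^k.$$
All its monomials $l^v$ have $v\in N_H$, $v_j\ge0$ and $|v|=1$.

\begin{lemma}\label{lem:canon}
The polynomial $P_H$ depends only on $H$. For a non-empty set $J$ of coordinates, let $H_J\subset SL(\bb C^J)$ be the subgroup of $H$ acting trivially on the other coordinates. Then $H_J$ is a Watanabe group, and $P_{H_J}$ is obtained from $P_H$ by setting $l_j=0$ for $j\notin J$.
\end{lemma}
\n{\bf Proof.}
We have $(H^{[k]})^{[k']}=H^{[kk']}$, and the two descriptions give the same polynomial. Dilation has no effect if $k=1$ or $c=1$. So, without changing the polynomial, any construction of $H$ can be rewritten as a product of blocks of two kinds. A block is either the trivial subgroup of $SL_1$, or a group $K^{[k]}$ with $k\ge2$, where $K$ is a product of at least two blocks.

Two distinct coordinates belong to the same block exactly when $H$ contains a non-trivial element which acts on these two coordinates only. So $H$ determines its blocks. For a block $K^{[k]}$, the number $k$ is the largest $m$ such that the block contains all diagonal matrices $g$ with $\det g=1$ and $g^m=1$. To see that no larger $m$ occurs, consider a matrix acting on two coordinates from different blocks of $K$. The group $K$ is then the group of $k$-th powers of elements of the block. Induction on $c$ proves the first statement.

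Passing to $H_J$ commutes with products and dilations, and so does setting variables to zero. This proves the second statement. \qed

For $m\ge1$, let $B_m(H)$ be the span of the monomials $l^v$ with $v\in N_H$ and $0<v_j<m$ for all $j$, graded by $|v|$. The polynomial $P_H$ acts on it by multiplication, where monomials with some exponent at least $m$ are set to zero. The next lemma extends the argument of \cite{S} for monomial complete intersections.

\begin{lemma}\label{lem:box}
If $H\subset SL_c(\bb C)$ is a Watanabe group, then $P_H$ is Lefschetz on $B_m(H)$ with center $mc/2$, for every $m\ge1$.
\end{lemma}
\n{\bf Proof.}
We follow the construction of $H$. For $c=1$ the space has the basis $l,l^2,\ldots,l^{m-1}$, and the statement is clear. For a product we have $B_m(H_1\times H_2)=B_m(H_1)\otimes B_m(H_2)$, and \S\ref{cr:lef}(b) applies. For a dilation, the substitution $l^v\mapsto l^{kv}$ identifies $B^j_m(H^{[k]})$ with $B^{kj}_{km}(H)$. It turns $P_{H^{[k]}}^{\,mc-2j}$ into
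$$P_H^{\,kmc-2kj}:B^{kj}_{km}(H)\to B^{kmc-kj}_{km}(H),$$
which is bijective by induction. \qed

\begin{theorem}\label{thm:ci}
Let $(\mc X,\omega)$ be a compact K\"ahler abelian $SL$-orbifold of any dimension, whose underlying space is a local complete intersection. For a junior sector $s$ containing $(x,g)$, let $a(s)$ be the coefficient of $\prod_jl_j^{\theta_j}$ in $P_{H_g}$, where the $\theta_j$ are the angles of $g$ as in \S\ref{cr:sect}. Then
$$\omega+\epsilon\sum_{\iota(s)=1}a(s)\,t(s)$$
is a Lefschetz class for all small $\epsilon>0$. In particular, the Chen-Ruan Betti numbers of each parity are unimodal.
\end{theorem}
\n{\bf Proof.}
At a general point of a sector of codimension $c>0$, the underlying space is locally $\bb C^{n-c}\times\bb C^c/H_g$. So $H_g$ is a Watanabe group. Its diagonal form is unique up to permutation of the coordinates and is locally constant along the sector. By Lemma \ref{lem:canon}, $a(s)$ is well defined.

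Let $(x,H)$ be a point of a stratum of codimension $c>0$. A junior element $h\in H$ has $H_h=H_J$, where $J$ is the set of coordinates on which $h$ acts non-trivially. By Lemma \ref{lem:canon} again, $a(h)$ is the coefficient of the monomial of $h$ in $P_H$.

Sending $g\in H^\circ$ to its monomial identifies $B(H)$ with $B_1(H)$. The ages of $h$ and $g$ add exactly when the sums of their angles are all less than $1$. So $\diamond$ becomes the multiplication of monomials in $B_1(H)$. The monomials of $P_H$ which do not come from junior elements are the $l_j$, and these act by zero. Hence $\Lambda_1(a)$ is multiplication by $P_H$. Lemma \ref{lem:box} with $m=1$ and Proposition \ref{prop:global} finish the proof. \qed

\section{Examples}\label{ex}
\subsection{Weighted projective spaces}\label{ex:wps}
Let $\mc X=\bb P(1,1,1,3)$ and $\omega=c_1(\mc O(1))$. There is one junior sector, a point, and we write $t$ for its twist factor. Then $\omega\cup t=0$, while $\omega^2$ and $t^2$ form a basis of $H^4_{CR}$. Both $\omega^3$ and $t^3$ have integral $1/3$. Thus $a\omega+bt$ is a Lefschetz class exactly when $ab(a^3+b^3)\ne0$.

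Now let $\mc X=\bb P(1,1,1,2,5)$. This is an $SL$-orbifold of dimension four with isolated singularities. At the point with isotropy $\bb Z_5$, let $g$ be the generator with angles $\frac15(1,1,1,2)$. The elements $g,g^2,g^3,g^4$ have ages $1,2,2,3$. The remaining twisted sector has age $2$, so $H^2_{CR}$ is spanned by $\omega$ and $t=t(g)$.

The class $t^3$ has degree $6$. It lies in the cohomology of the sector of $g^3$, which is concentrated in degree $4$. So $t^3=0$. Since $\omega\cup t=0$, we get $L^2\cup t=0$ for every $L\in H^2_{CR}$. Hence there is no Lefschetz class. This shows that Theorem \ref{thm:three} fails in dimension four, and that the class $\Omega$ in Theorem \ref{thm:low} cannot always be a power. Here it has to involve $t(g^3)$, which satisfies $t\cup t(g^3)=t(g^4)$.

\subsection{A quotient of a complex torus}\label{ex:torus}
Let $\zeta=e^{2\pi i/3}$ and $E=\bb C/\bb Z[\zeta]$. Let $\mc X=[E^5/\bb Z_3]$, where the generator $g$ acts by $\operatorname{diag}(\zeta,\zeta,\zeta,\zeta,\zeta^2)$. All twisted sectors are points, of age $2$ or $3$. So $H^2_{CR}(\mc X)$ is untwisted, and it annihilates the twist factors in $H^4_{CR}(\mc X)$. Thus Theorem \ref{thm:low} fails for $p=4$.

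\subsection{The mirror quintic}\label{ex:quintic}
Let $\mc X$ be the quotient of a smooth quintic $\sum z_i^5+\psi\prod z_i=0$ by the diagonal group $(\bb Z_5)^3$. Its Chen-Ruan product is studied in \cite{CH}. There are ten curves with isotropy $\bb Z_5$, each carrying four junior sectors. There are also ten points with isotropy $(\bb Z_5)^2$, each carrying six zero-dimensional junior sectors. Hence
$$\dim H^2_{CR}(\mc X)=1+40+60=101.$$
The K\"ahler class annihilates the last $60$ twist factors.

Both isotropy groups are dilations of trivial groups by $k=5$. At each of the ten points we have
$$P_H=\big(l_1^{1/5}+l_2^{1/5}+l_3^{1/5}\big)^5.$$
So Theorem \ref{thm:ci} gives the Lefschetz class
$$L=\omega+\epsilon\sum_s\frac{5!}{k_1!\,k_2!\,k_3!}\;t(s).$$
The sum runs over the $100$ junior sectors, and $\frac15(k_1,k_2,k_3)$ are the angles of $s$.

Finally, choose at each of the ten points a sector with angles $\frac15(3,1,1)$. The square of its twist factor has degree $4$ and lies in a zero-dimensional junior sector, so it is zero. The twist factors at different points also have product zero. These ten classes therefore span a subspace which is isotropic for $\<L\cup\alpha,\beta\>$, whatever $L$ is. For a real Lefschetz class this form has at least ten positive directions on $H^2_{CR}$, whereas a K\"ahler class on a crepant resolution gives only one. So the hard Lefschetz theorem holds for the Chen-Ruan ring of the mirror quintic, although the Hodge index theorem fails for every class.

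\end{document}
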